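# The boundedness and growth problems for weighted automata over rational and complex numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weighted automata whose weights may be negative or complex, so that runs can cancel. Boundedness is undecidable in general. We prove that it is decidable for all polynomially-ambiguous automata with algebraic weights. We also compute their exact order of growth and, in the bounded case, their supremum to any precision.

These results follow from a theorem that does not mention ambiguity. Suppose that every eigenvalue of every product of transition matrices has modulus either $1$ or at most some fixed $\theta<1$. Then the automaton grows like $n^k$ for an integer $k$, computable from the automaton and $\theta$. For triangular rational matrices the exponent can be computed in polynomial time. In contrast, we show that boundedness is undecidable for copyless cost-register automata, even over the nonnegative rationals.

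## 1 Introduction

A weighted automaton assigns a number to each word by multiplying one matrix per letter. The model covers probabilistic and quantum automata, linear recurrence sequences, linear cost-register automata (linear CRA) and switched linear systems. The *boundedness problem* asks whether the assigned numbers stay bounded. In control theory this is the question of marginal stability [8, 22]. It is undecidable already for nonnegative rational weights [7].

Decidability is known in two settings, for different reasons. With *integer* weights, runs can cancel but cannot be small. Boundedness then means that the range is finite, which is decidable [20] (see [1] for recent complexity bounds). Moreover, subexponential growth is always $\Theta(n^k)$ for a computable integer $k$ [25, 2, 10].

With *nonnegative rational* weights, runs can be small but cannot cancel. Czerwiński, Lefaucheux, Mazowiecki, Purser and Whiteland [11] decided boundedness for copyless linear CRA, a subclass of the linearly-ambiguous automata. They showed that unboundedness is caused by one of two patterns, in the style of Weber and Seidl [27]. They conjectured the same for all polynomially-ambiguous automata, and they left the case of nonlinear copyless CRA open.

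Over the full field of rationals both effects occur together. Unboundedly many runs of different sizes may cancel, so an automaton can contain the patterns, have infinite range, and still be bounded. The growth of unrestricted automata is also irregular. It can be unbounded but sublinear [22], and every nonnegative rational exponent occurs for rational matrices [9].

**Contributions and techniques.** We show that boundedness is decidable for polynomially-ambiguous automata with arbitrary algebraic weights. The exponential rate $\lambda$ and the polynomial factor $n^k$ of their growth are computable, and $k$ is always an integer. In particular, marginal stability is decidable for simultaneously triangularisable matrices with algebraic entries. For real weights, unboundedness is always witnessed by pumping one word. The patterns conjectured in [11] are the nonnegative special case of this statement.

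Ambiguity is used only to obtain a spectral condition. We call an automaton *isolated* if the eigenvalues of its matrix products lie on the unit circle or uniformly inside it. Our main technical result is that an isolated automaton is either bounded or grows at least linearly. The obstruction to boundedness is a computable ideal $\mathfrak N$ of the algebra spanned by the matrix products. This ideal replaces the patterns: the degree of growth is the largest $k$ with $\mathfrak N^k\neq0$.

The proof has three steps. First, Rabin's argument for isolated cut-points [23] shows that a finite monoid counts the eigenvalues on the unit circle. Second, over an idempotent of this monoid, long products are governed by a compact group, up to an exponentially small error. Third, Simon's factorisation trees [26] reduce boundedness to a condition on these finitely many groups.

The closest work is [11], together with the results on integer weights cited above. Factorisation trees are used for related purposes in [11, 10, 14, 17]. Passing from boundedness to degrees of growth through a block triangular form goes back to Schützenberger [25], and the reduction to two diagonal blocks is standard for marginal stability [8, 22]. Our second step is an elementary relative of the splittings used by Morris [21]. The triangular shape of polynomially-ambiguous automata over idempotents is also exploited in [17]. The approximation of the supremum extends results on polynomially-ambiguous probabilistic automata [12] and on quantum automata [6].

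Definitions are collected in Section 2 and the precise statements are in Section 3.

## 2 Preliminaries

We write $\|\cdot\|$ for the Euclidean operator norm, $\mathrm{Id}$ for the identity matrix and $\Lambda^j s$ for the $j$-th exterior power of a matrix $s$. The entries of $\Lambda^js$ are the $j\times j$ minors of $s$, and its eigenvalues are the products of $j$ eigenvalues of $s$.

### 2.1 Weighted automata

A *representation* is a monoid morphism $M\colon\Sigma^*\to\mathbb C^{d\times d}$, $w\mapsto M_w$, where $\Sigma$ is a finite alphabet. A *weighted automaton* $\mathcal A$ consists of a representation and vectors $I,F\in\mathbb C^d$. It computes $\mathcal A(w)=I^{\mathsf T}M_wF$. The *growth functions* are
$$g_{\mathcal A}(n)=\max_{|w|\le n}|\mathcal A(w)|,\qquad g_M(n)=\max_{|w|\le n}\|M_w\|.$$

Coordinates are called states. A *run* is a path along transitions of nonzero weight. It is *accepting* if $I$ is nonzero on its first state and $F$ on its last. The automaton is *polynomially-ambiguous* if the number of accepting runs on $w$ is polynomially bounded in $|w|$. This holds, for instance, if all the matrices are upper triangular. The automaton is *trimmed* if every state lies on an accepting run.

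**Example 2.1.** Let $\Sigma=\{0,1\}$, $I=(1,0,0)$, $F=(0,0,1)$, $t\in\mathbb Q$ and
$$M_a=\begin{pmatrix}1&a&-ta\\0&1/2&1\\0&0&1\end{pmatrix}.$$
If $I^{\mathsf T}M_w=(1,x,y)$, then $0\le x\le2$ and $y+2x=(2-t)|w|_1$. Two loops of weight $1$ are connected for every $t$, yet the automaton is bounded for $t=2$, and only then.

**Example 2.2.** Let $\zeta=(3+4i)/5$, which is not a root of unity. Let $I=(1,0)$, $F=(0,1)$ and $M_a=\left(\begin{smallmatrix}1&a\\0&\zeta\end{smallmatrix}\right)$ for $a\in\{0,1\}$. For nonempty $u$ the matrix $M_u$ has two distinct eigenvalues of modulus $1$. Hence $\mathcal A$ is bounded on every set $xu^*y$. However, $\mathcal A(a_1\cdots a_n)=\sum_j a_j\zeta^{n-j}$, and taking $a_j=1$ exactly when $\operatorname{Re}\zeta^{n-j}\ge1/2$ gives linear growth.

We use standard facts on minimisation [24, 3]. Every automaton has an equivalent *minimal* one, which is computable if the weights are algebraic. Its representation is a diagonal block in a block triangular form of the original representation. In a minimal automaton each entry of $M_w$ is a fixed linear combination of the values $\mathcal A(xwy)$ with $|x|,|y|\le d$. Thus for minimal automata
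$$g_{\mathcal A}(n)=O(g_M(n))\qquad\text{and}\qquad g_M(n)=O(g_{\mathcal A}(n+2d)).\tag{1}$$

### 2.2 Isolated automata

An eigenvalue is *peripheral* if it has modulus $1$. Let $r(s)$ be the number of peripheral eigenvalues of a matrix $s$, with multiplicity. Let $P(s)$ be the projection onto the sum of their generalised eigenspaces, along the other generalised eigenspaces. It has rank $r(s)$ and is a polynomial in $s$. If the powers of $s$ are bounded, then $P(s)$ is a limit point of the sequence $(s^n)_{n\ge1}$.

**Definition 2.3.** Let $0<\theta<1$. A representation, or an automaton, is *$\theta$-isolated* if every eigenvalue of every $M_w$ is peripheral or has modulus at most $\theta$. It is *isolated* if this holds for some $\theta$.

Minimisation preserves this property. Integer matrices whose products have no eigenvalue of modulus above $1$ are isolated, because the product of the nonzero eigenvalues of an integer matrix is a nonzero integer. Block triangular matrices with unitary diagonal blocks are isolated too.

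### 2.3 Matrix algebras

The *radical* $\operatorname{rad}\mathfrak B$ of a matrix algebra $\mathfrak B$ is its largest nilpotent ideal. It equals the kernel of the bilinear form $\operatorname{tr}(xy)$ on $\mathfrak B$. The algebra is *semisimple* if its radical is zero. Quotients of $\mathfrak B/\operatorname{rad}\mathfrak B$ are semisimple. So is the span of an irreducible monoid of matrices, and the span of a subsemigroup of a compact matrix group. See [19] for background. The next lemma is classical.

**Lemma 2.4.** *If a semigroup of $m\times m$ matrices spans a semisimple algebra and has no eigenvalue of modulus above $1$, then it is bounded.*

*Proof.* Choose a basis $s_1,\dots,s_\ell$ of the algebra inside the semigroup. The trace form is nondegenerate, so every element $s$ is a fixed linear function of the numbers $\operatorname{tr}(ss_i)$. For $s$ in the semigroup these have modulus at most $m$. ∎

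Given a representation $M$, let $\mathfrak A$ be the span of all $M_w$. A *module* is a unital algebra morphism $\rho\colon\mathfrak A\to\mathbb C^{m\times m}$, which we identify with the representation $w\mapsto\rho(M_w)$. Diagonal blocks of modules are modules, and every irreducible module is a composition factor of $M$. The eigenvalues of $\rho(M_w)$ are among those of $M_w$, and $\rho(P(M_w))=P(\rho(M_w))$.

For an ideal $\mathfrak J$, the quotient $\mathfrak A/\mathfrak J$ is a module under multiplication. Its kernel is $\mathfrak J$. The norm of the action of $M_w$ is equivalent to the norm of the class $M_w+\mathfrak J$.

### 2.4 Decision problems

The *boundedness problem* asks whether $\sup_w|\mathcal A(w)|<\infty$. For nonnegative weights this is the problem of [11]. The absolute value is necessary. For an integer polynomial $p$, the function $|w|_\#\cdot(1-2p(|w|_{a_1},\dots,|w|_{a_m})^2)$ has a triangular automaton. It is bounded from above if and only if $p$ has no root in $\mathbb N^m$, which is undecidable.

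We say that the *range can be approximated* if, given a rational $\varepsilon>0$, one can compute a finite set of words $Y$ such that every $\mathcal A(w)$ is within $\varepsilon$ of $\mathcal A(y)$ for some $y\in Y$. This yields $\sup_w|\mathcal A(w)|$ and $\inf_w|\mathcal A(w)|$ to any precision.

## 3 State of the art and our results

Boundedness remains undecidable when no matrix product has an eigenvalue of modulus above $1$. This follows by a variant of the restarting argument in [7, 11]. Given a probabilistic automaton $\mathcal P$, one builds an automaton with
$$\mathcal B(w_1\#\cdots w_n\#)=\sum_{i=1}^n\prod_{j=i}^n\mathcal P(w_j)$$
and value $0$ on all other words. It grows at most linearly, so its minimal automaton satisfies the eigenvalue condition. It is unbounded if and only if $\sup_w\mathcal P(w)=1$, which is undecidable [15]. Our first theorem shows that the difficulty comes from eigenvalues that approach the unit circle.

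**Theorem 3.1.** *Let $\mathcal A$ be a $\theta$-isolated automaton with $d$ states that is not identically zero.*

1. *There is an integer $0\le k<d$ such that $g_{\mathcal A}(n)=\Theta(n^k)$.*
2. *Suppose that $k\ge1$ and that, for some $\omega$, all peripheral eigenvalues are $\omega$-th roots of unity. Then $\mathcal A$ is unbounded on some set $xu^*y$, and there are words with $|\mathcal A(x_0u_1^nx_1\cdots u_k^nx_k)|=\Theta(n^k)$.*
3. *For algebraic weights and rational $\theta$, the number $k$ is computable from $\mathcal A$ and $\theta$. If $k=0$, the range can be approximated.*

A polynomially-ambiguous automaton need not be isolated, even if it is bounded, because cycles of large weight may cancel. We show that it becomes isolated after minimisation and scaling. This gives our main result.

**Theorem 3.2.** *Boundedness is decidable for polynomially-ambiguous automata with algebraic weights, and in the bounded case the range can be approximated.*

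*More precisely, let $\mathcal A$ be a polynomially-ambiguous automaton over $\mathbb C$ that is nonzero on infinitely many words.*

1. *There are $\lambda>0$ and $k\in\mathbb N$ such that*
$$\max_{|w|\le n}\ |\mathcal A(w)|\,\lambda^{-|w|}=\Theta(n^k),$$
*and $|\mathcal A(w)|\lambda^{-|w|}$ does not tend to $0$ as $|w|\to\infty$. For algebraic weights, $\lambda$ and $k$ are computable.*
2. *If the weights are real and $\mathcal A$ is unbounded, then $g_{\mathcal A}(n)=\Theta(n^k\lambda^n)$ and $\mathcal A$ is unbounded on some set $xu^*y$.*

By Example 2.2, the last assertion fails for complex weights. We make no claim of efficiency for the general algorithm, but the triangular case is tractable.

**Theorem 3.3.** *Given upper triangular rational matrices, one can decide in polynomial time whether their products are bounded, grow exponentially, or grow like $n^k$ with $k\ge 1$. In the last case $k$ is computable in polynomial time.*

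Copyless CRA are incomparable with polynomially-ambiguous automata (see [11]). For them the question left open in [11] has a negative answer.

**Theorem 3.4.** *Boundedness is undecidable for copyless CRA over the nonnegative rationals.*

**Organisation.** Section 4 characterises boundedness for isolated representations. Section 5 derives Theorem 3.1. Section 6 proves Theorems 3.2 and 3.3, and Section 7 proves Theorem 3.4.

## 4 Boundedness for isolated representations

Throughout this section $M$ is a $\theta$-isolated representation of dimension $d$, and $\mathfrak A$ is its span. The goal is Proposition 4.5.

### 4.1 A finite monoid

Let $\varphi\colon\Sigma^*\to T$ be a morphism onto a finite monoid. A *fibre* is a set $E=\varphi^{-1}(t)$ with $t$ idempotent. Fibres are closed under concatenation. We call $\varphi$ *adapted* to $M$ if $r(M_w)$ is constant on each fibre.

**Lemma 4.1.** *An adapted morphism exists. For algebraic entries it is computable from $M$ and a rational $\theta$. Every morphism adapted to $M$ is adapted to every module.*

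*Proof.* Write $u\sim v$ if $r(M_{uy})=r(M_{vy})$ for all words $y$. Since $r(M_{xuy})=r(M_{uyx})$, this is a congruence. We bound its index.

Let $h_u(y)\in\mathbb C^d$ list the non-leading coefficients of the characteristic polynomial of $M_{uy}$. These are the numbers $\pm\operatorname{tr}(\Lambda^jM_u\,\Lambda^jM_y)$. Hence the functions $h_u$ span a space of dimension at most $\sum_j\binom dj^2\le4^d$. Their supremum norm is at most $2^d$.

On the circle of radius $(1+\theta)/2$, all these polynomials have modulus at least $((1-\theta)/2)^d$. Put $\delta=((1-\theta)/2)^d/(2d)$. By Rouché's theorem, $\|h_u-h_v\|_\infty\le\delta$ implies $u\sim v$. Comparing volumes, the index of $\sim$ is at most
$$n_0=\left\lceil(1+2^{d+1}/\delta)^{2\cdot4^d}\right\rceil .$$
The quotient morphism is adapted. Every class contains a word shorter than $n_0$, and distinct classes are separated by some $y$ shorter than $n_0$. So the quotient is computable.

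For the last assertion, let $D$ be the direct sum of the composition factors of $M$. It is bounded by Lemma 2.4. Let $u,v$ lie in a fibre $E$ on which $r(M_w)=r$, and let $e=P(D_u)$ and $e'=P(D_v)$. The product $ee'$ is a limit of matrices $D_w$ with $w\in E$, so it has $r$ peripheral eigenvalues. Thus $e$, $e'$ and $ee'$ all have rank $r$.

In each diagonal block the rank of $ee'$ is at most that of $e$ and at most that of $e'$. As the totals agree, the three ranks agree in each block. So $\varphi$ is adapted to every composition factor, and hence to every module. ∎

Fix an adapted $\varphi\colon\Sigma^*\to T$. We use it through the following theorem.

**Lemma 4.2 (Simon [26]).** *Every nonempty word has a factorisation tree of height at most $9|T|$. Its leaves are letters, and each inner node is the concatenation of its children. Each inner node has either two children or all its children in one fibre.*

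### 4.2 Long products in a fibre

For each fibre $E$ fix a word $z_E\in E$. Let $D$ be a *bounded* module, with $\|D_w\|\le c$ for all $w$. Let $H$ be the closure of $\{D_w:w\in E\}$ and let $e=P(D_{z_E})$.

Then $H$ is a compact semigroup containing $e$. By continuity, all its elements have the same number $r$ of peripheral eigenvalues, and their other eigenvalues have modulus at most $\theta$.

For $s\in H$, the matrix $ese\in H$ has $r$ peripheral eigenvalues and $e$ has rank $r$. So $ese$ acts on the image of $e$ with determinant of modulus $1$. A compact semigroup of invertible matrices is a group. Hence
$$G=eHe$$
is a compact group with unit $e$. We write $\hat s$ for the inverse of $ese$ in $G$. Thus $\hat s=e\hat s=\hat se$ and $es\hat s=\hat sse=e$.

**Lemma 4.3.** *There are $c'$ and $\kappa<1$ such that every product $s$ of $j\ge1$ elements of $H$ satisfies*
$$\|s-s\hat ss\|\le c'\kappa^j .$$
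*They are computable from $c$, $\theta$ and the dimension of $D$.*

*Proof.* If $r$ equals the dimension, then $s\hat ss=s$. Otherwise, pass to a basis made of orthonormal bases of the image and of the kernel of $e$. The distortion of this change of basis is bounded in terms of $c$. In the new basis
$$s=\begin{pmatrix}a&b\\b'&a'\end{pmatrix},\qquad s-s\hat ss=\begin{pmatrix}0&0\\0&a'-b'a^{-1}b\end{pmatrix}.$$
The entries of $a'-b'a^{-1}b$ are minors of $s$ of order $r+1$, divided by $\det a$. Since $|\det a|=1$, it suffices to prove that $\|\Lambda^{r+1}s\|$ decays exponentially in $j$.

Each element $t$ of the semigroup $\Lambda^{r+1}H$ has norm at most $c_1=c^{r+1}$ and spectral radius at most $\theta$. By Cramer's rule, $\|(\mathrm{Id}-t)^{-1}\|\le c_2$ for a computable $c_2$.

By the pigeonhole principle there is a computable $j_0$ such that every product of $j_0$ such elements has two prefix products $p$ and $pt$ with $\|p-pt\|\le1/(2c_1c_2)$. Then $\|p\|\le1/(2c_1)$, so the whole product has norm at most $1/2$. A product of $j$ elements therefore has norm at most $c_12^{-\lfloor j/j_0\rfloor}$. ∎

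### 4.3 The obstruction to boundedness

**Definition 4.4.** For a fibre $E$ let $P_E=P(M_{z_E})$. Let $\mathfrak B_E\subseteq\mathfrak A$ be the span of all nonempty products of the matrices $P_EM_wP_E$ with $w\in E$. Let $\mathfrak N$ be the ideal of $\mathfrak A$ generated by the radicals of all the algebras $\mathfrak B_E$.

**Proposition 4.5.** *For every module $\rho$ the following are equivalent:*

- *(a) $\rho$ is bounded;*
- *(b) $\liminf_n g_\rho(n)/n=0$;*
- *(c) $\rho(\mathfrak N)=0$.*

*Proof.* Assume (a). Then (b) is clear. By Section 4.2, $\rho(\mathfrak B_E)$ is spanned by a subsemigroup of a compact group, so it is semisimple. Its nilpotent ideal $\rho(\operatorname{rad}\mathfrak B_E)$ is therefore zero, which gives (c).

Now assume (b) or (c). We prove (a) by induction on the dimension. An irreducible module is bounded by Lemma 2.4. Otherwise, in a suitable basis,
$$\rho(M_w)=\begin{pmatrix}W_w&C_w\\0&X_w\end{pmatrix},\qquad C_{uv}=W_uC_v+C_uX_v.\tag{2}$$
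The modules $W$ and $X$ inherit the assumption, so $D=W\oplus X$ is bounded. It remains to bound $C_w$.

Fix a fibre $E$ and use the notation of Section 4.2 for $D$. Every $s\in H$ is block diagonal, with blocks denoted $s^W$ and $s^X$. The constants hidden in $O(\cdot)$ below depend only on $D$ and $\theta$.

**Claim 4.6.** *If $w=u_1\cdots u_m$ with all $u_i\in E$, then*
$$\|C_w\|=O\big(\|e^WC_we^X\|+\max_i\|C_{u_i}\|\big).$$

*Proof of claim.* Let $s=D_w$, $p_i=D_{u_1\cdots u_{i-1}}$ and $q_i=D_{u_{i+1}\cdots u_m}$. By (2),
$$C_w=\sum_{i=1}^m p_i^WC_{u_i}q_i^X .$$
Let $i\ge2$. Lemma 4.3 gives $p_i=p_i\hat p_ip_i+O(\kappa^i)$. Multiplying on the right by $D_{u_i\cdots u_m}$ gives $s=p_i\hat p_is+O(\kappa^i)$. Since $\hat p_is\hat s=\hat p_ies\hat s=\hat p_i$, we obtain
$$s\hat s\,p_i=p_i\hat p_ip_i+O(\kappa^i)=p_i+O(\kappa^i).$$
For $i=1$ the estimate $s\hat sp_1=p_1+O(\kappa)$ is trivial. Symmetrically, $q_i\,\hat ss=q_i+O(\kappa^{m-i})$. The errors form two geometric series, so
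$$(s\hat s)^W\,C_w\,(\hat ss)^X=C_w+O\big(\max_i\|C_{u_i}\|\big).$$
The left side equals $(s\hat s)^W(e^WC_we^X)(\hat ss)^X$, and the outer factors are bounded. ■

**Claim 4.7.** *For every $\eta>0$ there is $K$ such that $\|e^WC_we^X\|=O(\eta\|C_w\|+K)$ for all $w\in E$.*

*Proof of claim.* Suppose first that (c) holds. Then $\rho(\mathfrak B_E)$ is semisimple. The products of the matrices $\rho(P_EM_wP_E)$ have their block diagonal parts in $G$, so they are bounded by Lemma 2.4. Let $Z$ be the upper right block of $\rho(P_E)$. The upper right block of $\rho(P_EM_wP_E)$ is
$$e^WC_we^X+e^WW_wZ+ZX_we^X .$$
The last two terms are bounded, and hence so is the first.

Suppose now that (b) holds. We repeat $w$ many times, and after each copy we insert a short word that undoes the accumulated element of $G$. The contributions of the copies then add up.

Choose a finite set $Y\subseteq E$ such that every element of $G$ is within $\eta$ of some $D_y$ with $y\in Y$. Let $K=\max_{y\in Y}\|C_y\|$. Given $w\in E$, let $x_0$ be the empty word and let $x_j=x_{j-1}wy_j$. Here $y_j\in Y$ is chosen with $\|D_{y_j}-\hat s\|\le\eta$ for $s=D_{x_{j-1}w}$. Since $es\hat s=e$, we have, uniformly in $j\ge0$,
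$$eD_{x_j}=e+O(\eta).\tag{3}$$

For $1\le j\le n$ write $x_n=x_{j-1}wv_j$. The word $v_j$ begins with $y_j$, so $D_{v_j}=eD_{v_j}+O(\eta)$. Using (3) twice,
$$e+O(\eta)=eD_{x_{j-1}}D_wD_{v_j}=(eD_we)D_{v_j}+O(\eta).$$
Let $h\in G$ be the inverse of $eD_we$. Multiplying on the left by $h$ gives $D_{v_j}=h+O(\eta)$.

Expand $C_{x_n}$ by (2). There are $n$ terms for the copies of $w$ and $n$ terms for the words $y_j$, so
$$e^WC_{x_n}=\sum_{j=1}^ne^WW_{x_{j-1}}C_wX_{v_j}+O(nK)=n\Big(e^WC_wh^X+O(\eta\|C_w\|+K)\Big).$$
For fixed $w$ the length of $x_n$ is at most linear in $n$. As $g_\rho$ is nondecreasing, (b) implies $\liminf_n\|C_{x_n}\|/n=0$. Therefore $\|e^WC_wh^X\|=O(\eta\|C_w\|+K)$. Multiplying on the right by $(eD_we)^X$ proves the claim. ■

Combine the two claims, with $\eta$ so small that the term in $\eta\|C_w\|$ is at most $\|C_w\|/2$. There are finitely many fibres, so we obtain a constant $L$ such that
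$$\|C_{u_1\cdots u_m}\|\le L\big(1+\max_i\|C_{u_i}\|\big)$$
whenever all $u_i$ lie in one fibre. The constant does not depend on $m$. By (2), after increasing $L$, the inequality also holds for $m=2$ and arbitrary words. So it holds at every inner node of a factorisation tree. By Lemma 4.2 the height is bounded, and thus $C_w$ is bounded. ∎

**Remark 4.8.** For algebraic entries, the proof that (c) implies (a) computes a bound on $\|\rho(M_w)\|$. An invariant subspace can be found effectively. Lemma 2.4 gives explicit bounds for the irreducible case and for the first case of Claim 4.7. The remaining constants come from Lemmas 4.1–4.3 and from the bounds on $W$ and $X$.

## 5 Growth and range of isolated automata

We prove Theorem 3.1. We may assume that $\mathcal A$ is minimal, and by (1) it suffices to study its representation $M$.

The composition factors of $M$ are bounded, so $\mathfrak N$ annihilates them by Proposition 4.5. Hence $\mathfrak N^d=0$. Let $k$ be the largest integer with $\mathfrak N^k\ne0$, where $\mathfrak N^0=\mathfrak A$.

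### 5.1 The degree of growth

**Lemma 5.1.** $g_M(n)=\Theta(n^k)$.

*Proof.* Consider the invariant spaces of row vectors $\mathbb C^d\mathfrak N^j$ for $0\le j\le k+1$. They put $M$ in block triangular form with $k+1$ diagonal blocks. Each block is annihilated by $\mathfrak N$, so it is bounded. Expand $M_w$ according to the positions where the block changes. There are at most $k$ such positions, so we get $O(|w|^k)$ bounded terms.

For the lower bound let $k\ge1$. Fix a linear projection of $\mathfrak A$ onto $\mathfrak N$, and let $N_w$ be the image of $M_w$. The module $\mathfrak A/\mathfrak N$ is bounded, so the matrices $M_w-N_w$ are bounded. The module $\mathfrak A/\mathfrak N^2$ has two bounded diagonal blocks, so the class of $N_w$ modulo $\mathfrak N^2$ has norm $O(|w|+1)$.

Suppose that $g_M(n_i)=o(n_i^k)$ for some $n_i\to\infty$, and put $m_i=\lfloor n_i/(k+1)\rfloor$. The sets
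$$L_i=\{N_w/m_i+\mathfrak N^2:|w|\le m_i\}\subseteq\mathfrak N/\mathfrak N^2$$
are uniformly bounded. After passing to a subsequence, they converge in the Hausdorff metric to a set $L$.

Let $\mathfrak J\subseteq\mathfrak N$ be the ideal generated by $\mathfrak N^2$ and representatives of $L$. The growth function of $\mathfrak A/\mathfrak J$ at $m_i$ is $o(m_i)$. By Proposition 4.5, $\mathfrak N$ annihilates this module. Hence $\mathfrak J=\mathfrak N$.

Since $\mathfrak N^{k+1}=0$, a product with $k$ factors from $\mathfrak N$ depends on these factors only modulo $\mathfrak N^2$. Since $\mathfrak J^k\neq0$, there are $\ell_1,\dots,\ell_k\in L$ and words $x_1,\dots,x_{k-1}$ with $\ell_1M_{x_1}\ell_2\cdots M_{x_{k-1}}\ell_k\ne0$. So there is $\gamma>0$ such that, for every large $i$, some words $w_1,\dots,w_k$ of length at most $m_i$ satisfy
$$\|N_{w_1}M_{x_1}N_{w_2}\cdots M_{x_{k-1}}N_{w_k}\|\ge\gamma m_i^k .$$

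Fix a basis of $\mathfrak A$ consisting of matrices $M_y$. Each $N_w$ equals $M_w$ plus a combination of this basis with bounded coefficients. Expanding the product, its norm is at most a constant times $g_M(km_i+O(1))$. For large $i$ this is $O(g_M(n_i))=o(m_i^k)$, a contradiction. ∎

This proves item 1. For algebraic weights $k$ is computable, as follows. Lemma 4.1 provides $\varphi$. The spaces $U_t=\operatorname{span}\{M_w:\varphi(w)=t\}$ form the least solution of $\mathrm{Id}\in U_1$ and $U_tM_a\subseteq U_{t\varphi(a)}$. From these, linear algebra gives the algebras $\mathfrak B_E$, their radicals, the ideal $\mathfrak N$ and its powers.

### 5.2 Pumping

Assume that all peripheral eigenvalues are $\omega$-th roots of unity. For a word $u$ that is an $\omega$-th power, let $J_u=P(M_u)(M_u-\mathrm{Id})$. This matrix is nilpotent, and
$$M_u^n=P(M_u)\sum_{j<d}\binom njJ_u^j+R_n,\tag{4}$$
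where $R_n$ tends to $0$ exponentially fast.

**Lemma 5.2.** *The ideal $\mathfrak N$ is generated by the matrices $J_u$. In particular, $M$ is bounded if and only if the powers of each $M_u$ are bounded.*

*Proof.* Let $\mathfrak J$ be the ideal they generate. By (4), each $J_u$ acts as zero on the bounded module $\mathfrak A/\mathfrak N$. So $\mathfrak J\subseteq\mathfrak N$.

Conversely, let $\rho$ be the module $\mathfrak A/\mathfrak J$. Let $E$ be a fibre, let $P=\rho(P_E)$ and let $r$ be the rank of $P$. For $v\in E$, the fixed space of $\rho(M_v)^\omega$ has dimension $r$. Moreover $\rho(M_{z_E})^{\omega n}\to P$.

Hence every product $s$ of matrices $\rho(P_EM_wP_E)$ with $w\in E$ is a limit of matrices $\rho(M_v)$ with $v\in E$. The dimension of a fixed space cannot drop in the limit. So $s^\omega$ fixes a space of dimension $r$, which must be the image of $P$. Thus $s^\omega=P$.

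These products therefore form a linear group of finite exponent, which is finite by Burnside's theorem [19]. So $\rho(\mathfrak B_E)$ is semisimple for every $E$, and $\mathfrak N\subseteq\mathfrak J$. ∎

Let $k\ge1$. Then some $M_u$ has unbounded powers, and by minimality $\mathcal A$ is unbounded on some set $xu^*y$. By Lemma 5.2 and minimality there are also words with
$$I^{\mathsf T}M_{x_0}J_{u_1}M_{x_1}\cdots J_{u_k}M_{x_k}F\neq0 .$$
Substitute the main terms of (4) into $\mathcal A(x_0u_1^{n_1}x_1\cdots u_k^{n_k}x_k)$. The result is a polynomial in $n_1,\dots,n_k$. Its degree is at most $k$, because $\mathfrak N^{k+1}=0$, and the displayed number is its coefficient of $n_1\cdots n_k$.

So its homogeneous part of degree $k$ is nonzero at some positive integers $t_1,\dots,t_k$. For $n_i=t_in$ the omitted terms tend to $0$. Replacing $u_i$ by $u_i^{t_i}$ proves item 2.

### 5.3 Approximating the range

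Assume that $M$ is bounded and has algebraic entries. By Remark 4.8 we can compute $c$ with $\|M_w\|\le c$ for all $w$. We apply Section 4.2 with $D=M$.

**Claim 5.3.** *Given a fibre $E$ and a rational $\eta>0$, one can compute a finite $Y\subseteq E$ such that every element of $G$ is within $\eta$ of some $M_y$ with $y\in Y$.*

*Proof of claim.* We follow the method of [6]. A compact group of matrices is the zero set of finitely many real polynomials in the real and imaginary parts of the entries [6, 13].

The group $G$ is the closure of $\{P_EM_wP_E:w\in E\}$. Monomials in the coordinates of these matrices are computed by weighted automata, and $E$ is regular. So for each $\ell$, linear algebra yields the polynomials of degree at most $\ell$ that vanish on $G$. Their zero set $Z_\ell$ contains $G$, and equals $G$ for large $\ell$.

Enumerate pairs $(\ell,Y)$ until $Z_\ell$ lies in the $\eta$-neighbourhood of $\{M_y:y\in Y\}$. Each test is decidable by Tarski's theorem. The search terminates because $G\subseteq H$. ■

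Let $p$ and $q$ be products of $j$ elements of $H$, and let $t\in H$. By Lemma 4.3,
$$ptq=p\,h\,q+O(\kappa^j),\qquad\text{where } h=\hat p\,ptq\,\hat q\in G.\tag{5}$$

We show by induction on $i$ that for every $\varepsilon>0$ one can compute a length $L(i,\varepsilon)$ with the following property. For each word $w$ with a factorisation tree of height at most $i$, there is a word $v$ with $|v|\le L(i,\varepsilon)$, $\varphi(v)=\varphi(w)$ and $\|M_v-M_w\|\le\varepsilon$.

This is trivial for letters. Otherwise let $u_1,\dots,u_m$ be the children of the root. By (5) and Claim 5.3 we can compute $j\ge1$ and a finite set $Y$ in each fibre such that, if $m>2j$, the factor $u_{j+1}\cdots u_{m-j}$ can be replaced by a word from $Y$ with error at most $\varepsilon/2$.

At most $2j$ of the children remain. Replace them one at a time, using the induction hypothesis with precision $\varepsilon/(4jc^2)$. Each replacement changes the product by at most $\varepsilon/(4j)$, and none changes the image under $\varphi$. This completes the induction.

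By Lemma 4.2, the case $i=9|T|$ covers all nonempty words. This finishes the proof of Theorem 3.1.

## 6 From polynomially-ambiguous to isolated automata

**Lemma 6.1.** *Let $\mathcal A$ be polynomially-ambiguous and let $M'$ be the representation of its minimal automaton. One of the following holds.*

- *(i) $M'_w$ is nilpotent for all nonempty $w$.*
- *(ii) There are $\lambda>0$ and a rational $\theta$ such that $w\mapsto\lambda^{-|w|}M'_w$ is $\theta$-isolated. Moreover, the spectral radius of $\lambda^{-|w|}M'_w$ is bounded away from $0$ on a set of words whose lengths form an infinite arithmetic progression.*

*For algebraic weights, one can decide which case holds and compute $\lambda$ and $\theta$. For real weights, the peripheral eigenvalues in (ii) are roots of unity of bounded order.*

*Proof.* Trim $\mathcal A$ and let $M$ be its representation. No state has two different cycles on the same word, since these would give exponentially many accepting runs. Let $\beta(w)$ be the set of pairs $(p,q)$ such that there is a run from $p$ to $q$ on $w$. This is a morphism into the finite monoid of relations. Choose $\omega$ such that $\beta(w^\omega)$ is idempotent for all $w$.

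Let $f$ be an idempotent in the image of $\beta$ and let $E=\beta^{-1}(f)$. The relation $f$ is transitive. It is also antisymmetric: if $p\neq q$ were related both ways, then $p\to p\to p$ and $p\to q\to p$ would give two cycles on $ww$ for $w\in E$. So one ordering of the states makes all $M_w$ with $w\in E$ triangular.

The composition factors of $M$ restricted to $E$ are thus the functions $w\mapsto M_w[p,p]$. By the Jordan–Hölder theorem, those of $M'$ restricted to $E$ are among them. Let $Q_f$ be the set of states $p$ such that $(p,p)\in f$ and
$$\det(M'_w-M_w[p,p]\cdot\mathrm{Id})=0\quad\text{for all }w\in E .$$
Then for every $w\in E$, the nonzero eigenvalues of $M'_w$ are exactly the numbers $M_w[p,p]$ with $p\in Q_f$. The determinant is computed by a weighted automaton and $E$ is regular. So $Q_f$ is computable by zeroness tests [24].

For $p\in Q_f$ form a graph whose vertices are pairs of a state and a relation. For each transition from $q$ to $q'$ on a letter $a$, it has edges $(q,b)\to(q',b\,\beta(a))$ of weight $|M_a[q,q']|$. Call a path *complete* if it leads from $(p,\mathrm{id})$ to $(p,f)$, and keep only the vertices on complete paths. Weights are multiplied along paths. Complete paths correspond bijectively to words $w\in E$, and their weights are $|M_w[p,p]|$.

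Consequently, if $\mu\ne0$ is an eigenvalue of any $M'_w$ and $j\ge1$, then $|\mu|^{\omega j}$ is the weight of a complete path of length $\omega j|w|$ in one of these graphs. If all the graphs are acyclic, this gives (i).

Otherwise let $\lambda$ be the largest geometric mean of the weights on a simple cycle in any of the graphs. Divide all edge weights, and all matrices $M'_a$, by $\lambda$. Now every cycle has weight at most $1$.

The weight of a path is the weight of a simple path times the weights of some simple cycles. As in [11], only finitely many numbers of this form are at least $1/2$, and they can be listed. So the path weights are bounded, and we can compute $\theta_0<1$ such that none lies in $(\theta_0,1)$. Hence every eigenvalue $\mu$ of a scaled product satisfies $|\mu|=1$ or $|\mu|^\omega\le\theta_0$. Any rational $\theta\in[\theta_0^{1/\omega},1)$ works.

Some cycle now has weight $1$. Pumping it inside a complete path gives the words required in (ii). Finally, for real weights $\mu^\omega$ is real, so a peripheral $\mu$ satisfies $\mu^{2\omega}=1$. ∎

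*Proof of Theorem 3.2.* In case (i), all long products $M'_w$ vanish, because a semigroup of nilpotent matrices is simultaneously triangularisable (Levitzki's theorem [18]). So $\mathcal A$ is nonzero only on words shorter than its dimension.

In case (ii), apply Theorem 3.1 to the scaled minimal automaton. Together with the second assertion of (ii) and minimality, this gives item 1. Hence $\mathcal A$ is bounded if and only if $\lambda<1$, or $\lambda=1$ and $k=0$. In both situations $M'$ itself is isolated with a computable parameter, so the range can be approximated.

For item 2 we have $\lambda\ge1$, and item 1 gives $g_{\mathcal A}(n)=O(n^k\lambda^n)$. The matching lower bound comes from Theorem 3.1(2) if $k\ge1$, and from (ii) and (1) if $k=0$. In both cases the lengths of the witnesses form an arithmetic progression. If $\lambda=1$, the set $xu^*y$ is given by Theorem 3.1(2). If $\lambda>1$, then some $M'_u$ has an eigenvalue of modulus above $1$, and minimality provides $x$ and $y$. ∎

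**Remark 6.2.** Let $\mathcal A$ be trimmed, polynomially-ambiguous, nonnegative and unbounded. By Theorem 3.2, some $M_u$ has unbounded powers. We may assume that $\beta(u)$ is idempotent, so that $M_u$ is triangular. Then either some $M_u[p,p]$ exceeds $1$, or a path joins two states $p\ne q$ with $M_u[p,p]=M_u[q,q]=1$. In the second case $M_u[p,q]>0$ by idempotence. These are the two patterns conjectured in [11].

### 6.1 Triangular matrices in polynomial time

*Proof of Theorem 3.3.* Write $\chi_i(w)=M_w[i,i]$. If $|\chi_i(a)|>1$ for some $i$ and some letter $a$, the growth is exponential. Otherwise $M$ is isolated, with peripheral eigenvalues $\pm1$. The morphism that sends a word to its set of letters is adapted. It has exponentially many fibres, but we show that $d^2$ of them suffice.

Let $\Gamma_{ij}=\{a\in\Sigma:|\chi_i(a)|=|\chi_j(a)|=1\}$. Let $\mathfrak J\subseteq\mathfrak N$ be the ideal generated by the radicals $\operatorname{rad}\mathfrak B_E$, where $E$ ranges over the fibres of the sets $\Gamma_{ij}$. We claim that $\mathfrak J=\mathfrak N$.

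Otherwise $\mathfrak A/\mathfrak J$ is unbounded. Take an unbounded module $\rho$ of least dimension with $\rho(\mathfrak J)=0$, in triangular form. Let $\chi_i$ and $\chi_j$ be its first and last diagonal entries. Deleting the first row and column leaves a bounded module, and so does deleting the last. Hence only the upper right entry $c(w)$ is unbounded, and
$$c(uv)=\chi_i(u)c(v)+c(u)\chi_j(v)+O(1).$$

By Lemma 5.2 applied to $\rho$, some sequence $c(u^n)$ is unbounded. The recurrence forces $|\chi_i(u)|=|\chi_j(u)|=1$, so $u\in\Gamma_{ij}^*$. Let $E$ be the fibre of $\Gamma_{ij}$. Then $z_Eu^n\in E$, and the upper right entry of $\rho(P_EM_{z_Eu^n}P_E)$ is $\pm c(u^n)+O(1)$. But $\rho(\mathfrak B_E)$ is semisimple, so these matrices are bounded by Lemma 2.4. This contradiction proves the claim.

For the fibre $E$ of a set $\Gamma$ we have $\mathfrak B_E=P_E\mathfrak A_\Gamma P_E$, where $\mathfrak A_\Gamma$ is the span of $\{M_w:w\in\Gamma^*\}$. Indeed, $P_E\in\mathfrak A_\Gamma$ gives one inclusion. For the other, $P_EM_{z_Ew}P_E=(P_EM_{z_E})(P_EM_wP_E)$, and $P_EM_{z_E}$ is invertible in $\mathfrak B_E$.

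The projection $P_E$ is rational and computable in polynomial time, if $z_E$ lists each letter of $\Gamma$ once. The algebras $\mathfrak A$ and $\mathfrak A_\Gamma$ have bases of products of at most $d^2$ generators. The radicals are kernels of trace forms. The nonzero powers of $\mathfrak N$ have bases of products of at most $d$ basis elements of $\mathfrak N$. So Gaussian elimination computes $k$ in polynomial time, and Lemma 5.1 applies. ∎

**Remark 6.3.** This argument uses that the composition factors have dimension one. We do not know whether polynomially many fibres suffice for all polynomially-ambiguous automata over $\mathbb Q$. The exact complexity of their boundedness problem remains open.

## 7 The boundedness problem for copyless CRA is undecidable

A *copyless CRA* over the nonnegative rationals is a deterministic finite automaton with registers. Each transition updates the registers by expressions built from registers, nonnegative rational constants, $+$ and $\cdot$. Each register occurs at most once across the expressions of a transition.

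*Proof of Theorem 3.4.* We adapt the classical encoding of Post's correspondence problem into probabilistic automata [4, 5]. Given morphisms $f_1,f_2\colon\Sigma^*\to\{1,2\}^*$, it is undecidable whether $f_1(w)=f_2(w)$ for some nonempty $w$ [16].

For $v=v_1\cdots v_m\in\{1,2\}^*$, let $\langle v\rangle$ be the number $0.v_m\cdots v_1$ in base $4$. This encoding is injective. On a block $w\in\Sigma^*$ the automaton maintains five registers:
$$x_i=\langle f_i(w)\rangle,\qquad y_i=1-x_i\quad(i=1,2),\qquad t=16^{-|f_1(w)|-|f_2(w)|}.$$
With $\ell_i=|f_i(a)|$, the updates on a letter $a$ are
$$x_i\leftarrow4^{-\ell_i}x_i+\langle f_i(a)\rangle,\qquad y_i\leftarrow4^{-\ell_i}y_i+\big(1-4^{-\ell_i}-\langle f_i(a)\rangle\big),\qquad t\leftarrow16^{-\ell_1-\ell_2}\,t .$$
All the constants are nonnegative.

The output is a sixth register $z$, initially $1$. When a fresh letter $\#$ follows a nonempty block, the automaton performs
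$$z\leftarrow z\cdot\big((x_1+y_2)(y_1+x_2)+t\big)$$
and resets the other registers to their initial values. Other occurrences of $\#$ are ignored. All updates are copyless.

With $\delta=x_1-x_2$, the factor applied to $z$ is $1-\delta^2+t$. If the block is not a solution, then $\delta$ is a nonzero integer multiple of $\sqrt t$, so the factor is at most $1$. If the block is a solution, then the factor is $1+t>1$, and repeating the block makes $z$ unbounded. So the automaton is bounded if and only if the instance has no solution. ∎
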